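\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Subgroup Conjugacy Separability of Limit Groups\\ from Virtual Retractions Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chagas and Zalesskii showed that non-conjugate finitely generated subgroups of a limit group remain non-conjugate in some finite quotient. We give a short proof of this theorem, and of its ``into'' version, in which the only separability result quoted is Wilton's theorem on virtual retractions. Conjugacy separability of limit groups is not assumed, and is obtained along the way.
\end{abstract}

\section{Introduction}

Following Bogopolski and Grunewald \cite{BG}, one calls a group $G$ \emph{subgroup conjugacy separable} if two finitely generated subgroups are conjugate in $G$ whenever their images are conjugate in all finite quotients of $G$. The property was established for free groups in \cite{BG} and for surface groups by Bogopolski and Bux \cite{BB1}. Chagas and Zalesskii \cite{CZ16} extended it to all \emph{limit groups}. These are the finitely generated groups in which every finite subset is mapped injectively by some homomorphism to a free group.

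They also proved a version for inclusions. A subgroup $H$ of $G$ is \emph{into conjugacy distinguished} if an arbitrary subgroup $K$ is conjugate into $H$ whenever this holds for their images in all finite quotients. The purpose of this note is to give a simpler proof of both statements.

\begin{thm}[Chagas--Zalesskii]\label{main}
Every limit group is subgroup conjugacy separable, and all its finitely generated subgroups are into conjugacy distinguished.
\end{thm}

The proof in \cite{CZ16} rests on two substantial theorems. One is Wilton's theorem \cite{W1} that finitely generated subgroups of limit groups are virtual retracts. The other is the hereditary conjugacy separability of limit groups \cite{CZ07}, which comes from profinite Bass--Serre theory. They are combined by means of Minasyan's criterion on profinite centralizers \cite{M}, a proposition of Ribes and Zalesskii \cite{RZ}, and an element with cyclic centralizer, found in an iterated extension of centralizers. Bogopolski and Bux treat torsion-free hyperbolic groups in \cite{BB2}, again starting from conjugacy separability, and in \cite{BB3} they announce a proof for limit groups based on relative hyperbolicity. The extension to finitely presented subgroups of finitely presented residually free groups \cite{CK} uses Theorem \ref{main} as an input.

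Of these ingredients we keep only Wilton's theorem, together with the basic finiteness properties of limit groups. No profinite trees and no induction over extensions of centralizers are needed. The idea is as follows. A virtual retraction onto $\langle u\rangle$ makes $u$ the stable letter of an HNN extension over a finitely generated subgroup $J$. A parity count shows that a profinite element conjugating $u$ back into the group may be taken in the closure of $J$. A virtual retraction onto $J$ shows that distant conjugates of $J$ generate an amalgam, and a homomorphism defined on this amalgam identifies the conjugator.

Several of the tools are borrowed. The retraction computation in the final proof, which also appears in Step 2, is that of \cite[Section 3]{RZ} and \cite[Lemma 2.1]{CZ16}. The HNN splitting is due to Bieri and Strebel \cite{BS}, and Lemma \ref{free} goes back to B. Baumslag \cite{Ba}. Wilton \cite{W2} used virtual retractions onto cyclic subgroups and wreath products to separate conjugacy classes in surface groups, and this is the closest precedent for Step 1. Studying a product of two subgroups inside an amalgam is a familiar device for double cosets; see \cite{G}. What we add is the way these tools are put together in Proposition \ref{key}.

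\section{Proofs}

Throughout, $G$ is a limit group and $x^y=y^{-1}xy$. By its definition $G$ is torsion-free and residually finite. We regard it as a subgroup of its profinite completion $\widehat G$, and a bar denotes closure in $\widehat G$. If $U$ has finite index in $G$, then $\overline U=\widehat U$, $\overline U\cap G=U$ and $\widehat G=G\overline U=\overline UG$. We quote two facts about limit groups.

\begin{itemize}
\item[(F)] $G$ is finitely presented and its abelian subgroups are finitely generated \cite{KM,Se}.
\item[(R)] For every finitely generated $P\le G$ there are a finite index subgroup $U\ge P$ and a retraction $\rho:U\to P$, that is, a homomorphism which is the identity on $P$ \cite[Theorem B]{W1}.
\end{itemize}

In (R), the continuous extension $\hat\rho:\overline U\to\overline P$ fixes $\overline P$ pointwise and maps $U$ into $P$, so $\overline P\cap G=P$. Moreover, any homomorphism $f:P\to G$ has a continuous extension $\hat f:\overline P\to\widehat G$, obtained by extending $f\rho$ to $\overline U$.

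\begin{lem}\label{free}
Let $1\neq u\in G$ and $A=C_G(u)$. Then $A$ is abelian, and $\langle A,t\rangle=A*\langle t\rangle$ for every $t\in G\setminus A$. In particular $A\cap A^t=1$ for such $t$, and $C_G(a)=A$ for $1\ne a\in A$.
\end{lem}

\begin{proof}
A homomorphism $\varphi$ to a free group with $\varphi(u)\ne1$ sends $A$ into the cyclic centralizer $\langle c\rangle$ of $\varphi(u)$. Since $\varphi$ can be chosen not to kill a given nontrivial commutator, $A$ is abelian. Given a nonempty reduced word of $A*\langle t\rangle$, choose $\varphi$ killing neither $[u,t]$ nor any syllable of the word. Then $c$ and $\varphi(t)$ do not commute, so they are a basis of a free subgroup, and the word has nontrivial image.
\end{proof}

\begin{lem}\label{fold}
Let $J\le G$ be finitely generated, let $t\in G$, and let $f:\langle J,J^t\rangle\to G$ be a homomorphism which is the identity on $J$. If $\delta\in\overline J$ and $t^\delta\in G$, then $\delta\in\overline{f(J^t)}\,G$.
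\end{lem}

\begin{proof}
Put $P=\langle J,J^t\rangle$. The element $c=(\delta^t)^{-1}\delta=t^{-1}t^\delta$ lies in $\overline P\cap G=P$. Applying $\hat f$ to $\delta=\delta^tc$ gives $\delta=\hat f(\delta^t)f(c)$.
\end{proof}

The next proposition is the heart of the argument.

\begin{pro}\label{key}
Let $1\ne u\in G$ and $A=C_G(u)$. If $\gamma\in\widehat G$ and $u^\gamma\in G$, then $\gamma\in\overline A\,G$.
\end{pro}

\begin{proof}
Apply (R) to $\langle u\rangle$ and to $A$, and intersect the two finite index subgroups. This gives a finite index subgroup $V$ containing $u$ and homomorphisms
$$\chi:V\to\mathbb Z,\qquad \sigma:V\to A,$$
with $\chi(u)=1$ and $\sigma$ the identity on $A\cap V$. Multiplying $\gamma$ on the right by an element of $G$, we may assume that $\gamma\in\overline V$. Then $v=u^\gamma$ lies in $V$.

Since $V$ is finitely presented, it is an HNN extension with stable letter $u$, base $M\le\ker\chi$, and finitely generated associated subgroups $J,J^u\le M$ \cite{BS}. To see this, take a finite presentation on generators $u,x_1,\dots,x_r$ with $\chi(x_i)=0$. For large $n$, each relator is conjugate to a word in the $x_i^{u^j}$ with $0\le j\le n$. Let $M$ be generated by these elements, and $J$ by those with $j<n$. The resulting HNN extension is generated by $u,x_1,\dots,x_r$ and satisfies all the relators, so its natural map onto $V$ is an isomorphism.

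\medskip\noindent
\emph{Step 1. We may assume that $\gamma\in\overline J$.}

Write $v$ as a word in $u^{\pm1}$ and elements of $M$, and let $S\subset V$ be the finite set of its initial segments, including $1$. Let $\pi:V\to Q$ be a finite quotient. Then $\overline V$ acts on $\Omega=Q/\pi(J)$ and on the permutation module $\mathbb F_2\Omega$. Let $\omega\in\Omega$ be the trivial coset. Because $J$ fixes $\omega$, the assignments
$$x\mapsto(0,\pi(x))\quad(x\in M),\qquad u\mapsto(\omega,\pi(u))$$
respect the HNN relations. They define a homomorphism to the finite group $\mathbb F_2\Omega\rtimes Q$, which extends to $\overline V$. Its first coordinate $d$ satisfies $d(xy)=d(x)+x\,d(y)$, so $d(v)$ is supported in $S\omega$. Applying $d$ to $u\gamma=\gamma v$ gives
$$\gamma\, d(v)=\omega+u\,d(\gamma)-d(\gamma).$$
The coefficients of the right side add up to $1$ over the orbit $\langle u\rangle\omega$. Hence $\gamma S\omega$ meets this orbit, which means that the images of $\gamma S$ and $\langle u\rangle J$ meet in $Q$.

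As $S$ is finite and independent of $Q$, the set $\gamma S$ meets the closed set $\overline{\langle u\rangle}\,\overline J$. So $\gamma s=\lambda\delta$ with $s\in S$, $\lambda\in\overline{\langle u\rangle}\le\overline A$ and $\delta\in\overline J$. Since $u^\delta=v^s\in G$, we may replace $\gamma$ by $\delta$.

\medskip\noindent
\emph{Step 2. For some power $t$ of $u$ we have $\langle J,J^t\rangle=J*_BJ^t$, where $B=J\cap A$.}

Put $J_i=J^{u^i}$, and note that $B\le J_i$ for all $i$. As for any HNN extension, $\ker\chi$ is the amalgam of the infinite chain of groups $M^{u^i}$ along the subgroups $J_i$ \cite[I.1.4]{Serre}. Cutting the chain at $J_0=J$ gives
$$\ker\chi=X*_JY,\qquad J_{-i}\le X,\quad J_i\le Y\quad(i\ge0).$$
Let $\rho$ be a retraction onto $J$ from a finite index subgroup, and choose $m\ge1$ such that $w=u^m$ lies in its domain. The element $z=w\rho(w)^{-1}$ is nontrivial, because $\chi(z)=m$. If both $a$ and $a^w$ lie in $J$, then $a^w=\rho(a^w)=a^{\rho(w)}$, so $a\in C_G(z)$.

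Now let $1\ne x\in J_{-m}\cap J_m$. Then $x\in X\cap Y=J$, so $x^{w^{-1}}$, $x$ and $x^w$ all lie in $J$. Thus $x^{w^{-1}}$ and $x$ lie in $C_G(z)$. By Lemma \ref{free} this forces $w\in C_G(z)$, and therefore $x\in C_G(w)=A$. We have shown that $J_{-m}\cap J_m=B$. Conjugating by $u^{\pm m}$ gives
$$J_{-2m}\cap J=B=J\cap J_{2m}.$$
By the normal form theorem for $X*_JY$, the subgroups $J_{-2m}\le X$ and $J_{2m}\le Y$ generate $J_{-2m}*_BJ_{2m}$. Conjugate by $u^{2m}$ and take $t=u^{4m}$.

\medskip\noindent
\emph{Step 3. Conclusion.}

The identity of $J$ and the restriction of $\sigma$ to $J^t$ agree on $B$. By Step 2 they define a homomorphism $f:\langle J,J^t\rangle\to G$ with $f(J^t)\le A$. Since $\gamma\in\overline J$ and $t^\gamma\in G$, Lemma \ref{fold} gives $\gamma\in\overline A\,G$.
\end{proof}

\begin{cor}\label{inner}
Let $K\le G$ and $\gamma\in\widehat G$ satisfy $K^\gamma\le G$. Then there is $g\in G$ such that $k^\gamma=k^g$ for all $k\in K$.
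\end{cor}

\begin{proof}
We may assume that $K$ contains an element $u\ne1$. Put $A=C_G(u)$ and use Proposition \ref{key} to write $\gamma=\alpha g$ with $\alpha\in\overline A$ and $g\in G$. If $K\le A$, then $\alpha$ centralizes $K$ and we are done. Otherwise take $t\in K\setminus A$, and note that $t^\alpha\in G$. By Lemma \ref{free}, $\langle A,A^t\rangle=A*A^t$. Lemma \ref{fold}, applied to the projection onto $A$ that kills $A^t$, gives $\alpha\in G$. So $\gamma$ itself lies in $G$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{main}.}
Let $H\le G$ be finitely generated, and let $K\le G$ be conjugate into $H$ in every finite quotient. By compactness, $K^\gamma\le\overline H$ for some $\gamma\in\widehat G$. Let $\rho:U\to H$ be a retraction as in (R). Replacing $K$ by a conjugate in $G$, we may assume that $\gamma\in\overline U$, and then $K\le\overline U\cap G=U$. For $k\in K$ we have
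$$k^\gamma=\hat\rho(k^\gamma)=\rho(k)^{\hat\rho(\gamma)}.$$
Hence $\gamma'=\gamma\hat\rho(\gamma)^{-1}$ conjugates $K$ onto $\rho(K)\le H$. Corollary \ref{inner} gives $g\in G$ with $K^g=K^{\gamma'}\le H$. Thus $H$ is into conjugacy distinguished.

Suppose now that $K$ is finitely generated and conjugate to $H$ in every finite quotient. Then $\gamma$ can be chosen with $\overline K^{\gamma}=\overline H$. Since $\gamma'\in\gamma\overline H$, the same argument yields $\overline{K^g}=\overline K^{\gamma'}=\overline H$. Intersecting with $G$ gives $K^g=H$.\qed

\begin{rem}
{\rm Proposition \ref{key} says that $G$ is conjugacy separable and that $C_{\widehat G}(u)=\overline{C_G(u)}$ for all $u\in G$. Both facts are due to Chagas and Zalesskii \cite{CZ07}, so the argument above is also a short proof of their earlier theorem.}
\end{rem}

\end{document}
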